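# Learning Halfspaces over Sparse Vectors near the $n^{k/2}$ Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daniely, Linial and Shalev-Shwartz (2013) gave a polynomial-time agnostic learner for halfspaces over $3$-sparse vectors in $\{-1,0,1\}^n$ that uses $\tilde O(n^2/\varepsilon^2)$ examples. They showed that about $n^{3/2}$ examples are necessary if random 3-SAT is hard to refute, and conjectured that $\tilde O(n^{3/2}/\varepsilon^2)$ suffice.

We prove the conjectured bound, under every distribution, for halfspaces whose weights have polylogarithmically many nonzero binary digits. The digits may be in any positions. This class contains the hard instances of the lower bound, so the gap is closed for it. For unrestricted real weights we lower the exponent from $2$ to $5/3$, using $\tilde O(n^{5/3}/\varepsilon^{8/3})$ examples. We do not reach $3/2$ in that generality. For $k$-sparse vectors the two exponents are $k/2$ and $k/2+1/6$.

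Like the planted CSP algorithm of Basu, Hsieh, Lin and Manohar, our learner solves a semidefinite program, is analyzed by symmetrization and a refutation certificate, and rounds using fresh examples. The main new ingredient is a relaxation in which other examples stand in for the weight of one coordinate. Its analysis does not depend on the precision of the weights.

## 1 Introduction

Halfspaces in $n$ dimensions can be learned from $O(n/\varepsilon^2)$ examples, whatever the distribution of points and labels. The learner minimizes empirical error, which is computationally hard. When each example has only $k$ nonzero coordinates, there is also a trivial efficient learner, which memorizes a label for each of the $O(n^k)$ points. How many examples does an efficient learner really need?

Daniely, Linial and Shalev-Shwartz [DLS13] studied this question and obtained the first natural supervised learning problem in which extra data buys computation time. For $k=3$, they used the matrix prediction algorithm of [HKS12] to learn efficiently from $O(n^2\log^3 n/\varepsilon^2)$ examples. They also proved a lower bound for each $\mu<1/2$. If random 3-CNF formulas with $O(n^{1+\mu})$ clauses are hard to refute, in the sense of Feige's hypothesis, then no efficient learner uses $O(n^{1+\mu}/\varepsilon^2)$ examples. This holds already for weights in $\{\pm1\}$. They asked for the gap to be closed and conjectured that $\tilde O(n^{3/2}/\varepsilon^2)$ examples suffice. We know of no later improvement to their upper bound.

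Refutation is now much better understood. About $n^{k/2}$ constraints suffice to strongly refute $k$-XOR even in the *semirandom* model, where the hypergraph is arbitrary and only the signs are random [AGK21, GKM22, HKM23]. See [KL26, SH26] for recent work on XOR refutation. Generic reductions from learning to refutation exist [Vad17, KL18], but they lose a polynomial factor in the number of examples. Barak and Moitra [BM16] avoided such a loss for tensor completion from uniformly sampled entries, by reading refutation as a bound on Rademacher complexity (see also [FR19]).

Our starting point is the work of Basu, Hsieh, Lin and Manohar [BHLM25], who solve random planted CSPs at the refutation threshold. They use symmetrization to show that the sampled objective is close to its mean for *every* feasible point of a semidefinite program. An optimizer is then approximately correct, and fresh constraints are used to round it. We apply this plan with an arbitrary distribution and no planted solution. The difficulty is that a halfspace is not a CSP over a small alphabet, since its variables are real numbers.

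### 1.1 Our results

Throughout, $k\ge2$ is a constant, $O(\cdot)$ may hide dependence on $k$, and $0<\varepsilon\le1/2$. We set $\operatorname{sgn}(t)=1$ for $t>0$ and $\operatorname{sgn}(t)=-1$ otherwise.

**Definition 1.1 (Halfspaces over sparse vectors).** Let $C_{n,k}$ be the set of $x\in\{-1,0,1\}^n$ with at most $k$ nonzero coordinates. The class $\mathcal H_{n,k}$ consists of the functions $x\mapsto\operatorname{sgn}(\langle w,x\rangle+\theta)$ on $C_{n,k}$, for $w\in\mathbb R^n$ and $\theta\in\mathbb R$.

**Definition 1.2 (Agnostic learning).** For a distribution $\mathcal D$ on $X\times\{\pm1\}$ and $f:X\to[-1,1]$, let $\operatorname{err}_{\mathcal D}(f)=\mathbb E[(1-yf(x))/2]$. An algorithm *learns* $\mathcal H$ from $m$ examples if the following holds for every $\mathcal D$. Given $m$ independent examples, it outputs $\hat h:X\to\{\pm1\}$ such that, with probability at least $9/10$,
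$$\operatorname{err}_{\mathcal D}(\hat h)\le\min_{h\in\mathcal H}\operatorname{err}_{\mathcal D}(h)+\varepsilon .$$

As in [DLS13], $\hat h$ need not belong to $\mathcal H$. Our algorithms output its table of values.

**Definition 1.3 (Digits).** A real number *has $B$ digits* if it is a sum of at most $B$ terms $\pm2^t$ with $t\in\mathbb Z$. Let $\mathcal H^B_{n,k}$ consist of the halfspaces in which $\theta$ and every $w_i$ have $B$ digits.

The exponents $t$ are unrestricted. The definition therefore covers $B$-bit integers, floating-point numbers with $B$-bit mantissas, and exponentially growing weights such as $w_i=(-2)^i$.

**Theorem 1 (Weights with few digits).** *The class $\mathcal H^B_{n,k}$ can be learned in time $\operatorname{poly}(n,B,1/\varepsilon)$ from*
$$O\!\left(R^2\cdot\frac{n^{k/2}\log(n/\varepsilon)}{\varepsilon^2}\right)$$
*examples, where $R=B^k\log^{k-1}n$. If the weights and $\theta$ are integers of magnitude at most $W$, one may instead take $R=\log(2W)$.*

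For $k=3$ and $B=\operatorname{polylog}(n)$, this is the bound $\tilde O(n^{3/2}/\varepsilon^2)$ conjectured in [DLS13]. Their lower bound applies to $\mathcal H^1_{n,3}$, so under their assumption the exponent is optimal.

Our second result makes no assumption on the weights.

**Theorem 2 (Arbitrary weights).** *For odd $k\ge3$, the class $\mathcal H_{n,k}$ can be learned in time $\operatorname{poly}(n,1/\varepsilon)$ from*
$$O\!\left(\frac{n^{k/2+1/6}\log^3(n/\varepsilon)}{\varepsilon^{8/3}}\right)$$
*examples. In particular, $\tilde O(n^{5/3}/\varepsilon^{8/3})$ examples suffice for $\mathcal H_{n,3}$.*

Up to logarithms, this beats the bound of [DLS13] whenever $\varepsilon>n^{-1/2}$. That is the entire range in which their bound is smaller than the size of the domain. For even $k$, their method already extends to give $\tilde O(n^{k/2}/\varepsilon^2)$.

**What remains open.** The conjecture in [DLS13] is stated for all real weights, and we fall short of it in that generality. Under their hardness assumption, the exponent for $\mathcal H_{n,3}$ now lies in $[3/2,5/3]$. It equals $3/2$ whenever $B=n^{o(1)}$.

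With more time, one can go below $n^{k/2}$ along the same curve as in [BHLM25].

**Theorem 3 (Trading time for examples).** *For $2k\le\ell\le n/8$, the class $\mathcal H^B_{n,k}$ can be learned in time $n^{O(\ell)}\operatorname{poly}(B,1/\varepsilon)$ from $n(n/\ell)^{k/2-1}\operatorname{poly}(B,\log n,1/\varepsilon)$ examples.*

**Functions of three arguments.** Theorems 1 and 2 reduce to a statement about functions of three arguments. It uses the following standard nuclear norm.

**Definition 1.4 (Product norm).** For a function $f$ on a finite product set $X_1\times\dots\times X_k$, let $\nu(f)$ be the minimum of $\sum_t\lambda_t$ over finite representations
$$f(x)=\sum_t\lambda_t\prod_{a=1}^k\alpha_{t,a}(x_a),$$
where $\lambda_t\ge0$ and the $\alpha_{t,a}$ are complex-valued with $|\alpha_{t,a}|\le1$.

**Theorem 4.** *Let $X=[N]\times[N]\times[Z]$, with $N\ge2$ and $1\le Z\le N$. Each class below can be learned in time polynomial in $N$ and the number of examples.*

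*(a) For an integer $R\ge1$, the functions $h:X\to\{\pm1\}$ with $\nu(h)\le R$, from $O(R^2N\sqrt Z\,\varepsilon^{-2}\log(NR/\varepsilon))$ examples.*

*(b) The functions $h(i,j,z)=\operatorname{sgn}(a_i+b_j+c_z)$ with arbitrary real $a_i,b_j,c_z$, from $O\big((NZ^{2/3}\varepsilon^{-8/3}+Z\varepsilon^{-3})\log^3(N/\varepsilon)\big)$ examples.*

A version of part (a) with worse dependence on $R$ and $\varepsilon$ follows by combining the method of [BM16] with semirandom refutation. That is how we prove Theorem 3. Part (b) needs a different relaxation.

## 2 Proof Overview

Take $k=3$, fix $\varepsilon$, and ignore logarithms. An example is a triple $(i,j,z)\in[n]^3$, and a halfspace is a function $\operatorname{sgn}(a_i+b_j+c_z)$. We call $z$ the *center* of the example. We want an efficiently optimizable convex set of functions that approximately contains every halfspace but cannot fit random labels.

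### 2.1 Matrix prediction: the algorithm of [DLS13]

A comparison matrix $\operatorname{sgn}(a_i+b_j)$ has factorization norm $\gamma_2$ at most $O(\log n)$. Precision is irrelevant here, because the numbers $a_i$ and $-b_j$ can be replaced by their ranks. Matrices of small $\gamma_2$ norm can be learned from $\tilde O(n)$ examples. Learning one matrix for each center gives the bound $\tilde O(n^2)$.

**The obstacle: three numbers cannot be replaced by their ranks.** To do better, we must use the fact that all centers share the same $a$ and $b$. XOR refutation does this for a product $\alpha(i)\beta(j)\gamma(z)$. It multiplies two examples with the same center, so that $\gamma(z)$ cancels. Fourier expansion writes a halfspace with small integer weights as a combination of such products, and we extend this to weights with few digits. For general weights we know no comparably cheap expansion.

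### 2.2 Examples as thresholds: our approach

**A kernel relaxation.** Write $f_z=f(\cdot,\cdot,z)$. We require $f_zf_z^\top\preceq G$ for a kernel $G$ that is itself a variable, as in kernel learning [LCB+04, YC09]. We also require that $G((i,j),(i',j'))$ have small $\gamma_2$ norm when its rows are indexed by $(i,j')$ and its columns by $(j,i')$. This is the rearrangement used to refute odd-arity CSPs [CGL07].

A sample of size $m$ supplies $m^2/n$ pairs with a common center, and the rearranged matrix has $n^2$ rows. Random signs cancel once $m^2/n\gg n^2$, that is, once $m\gg n^{3/2}$.

**Pivots.** For arbitrary weights, consider another example $(u,v,z)$ with the same center, which we call a *pivot*. Sort the pivots at $z$ by the value $a_u+b_v$. The $\varepsilon$-fraction just below $-c_z$ give thresholds that classify nearly all examples as $-c_z$ does. So $h(\cdot,\cdot,z)$ is close to an average of the functions
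$$\chi_{uv}(i,j)=\operatorname{sgn}(a_i+b_j-a_u-b_v)$$
over an $\varepsilon$-fraction of the pivots. We do not need to know which pivots these are. By positivity, every such average is dominated by the kernel $\varepsilon^{-1}\mathbb E_{uv}[\chi_{uv}\chi_{uv}^\top]$, where the expectation is over all pivots at $z$.

Now use Fredman's trick of moving terms across a comparison [Fre76, GP14]:
$$\chi_{uv}(i,j)\,\chi_{uv}(i',j')=\operatorname{sgn}\big((a_i-a_u)+(b_j-b_v)\big)\cdot\operatorname{sgn}\big((b_{j'}-a_u)+(a_{i'}-b_v)\big).\tag{1}$$
With rows $(i,j',u)$ and columns $(j,i',v)$, this is an entrywise product of two comparison matrices. Its $\gamma_2$ norm is $O(\log^2n)$ for all real weights, and it does not involve $z$. There are $m^3/n^2$ triples with a common center and $n^3$ rows, so cancellation begins at $m\gg n^{5/3}$.

**Arbitrary distributions.** The sample may be very irregular. As in [AGK21, GKM22], we set aside frequent pairs $(i,z)$ and $(j,z)$, which form ordinary matrix problems. As in [HKM23], we reweight the remaining matrix by its degrees. Applying the matrix Khintchine inequality twice then gives the rate $1/\varepsilon^2$ in Theorem 1.

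## 3 Preliminaries

We write $\|\cdot\|$ for the Euclidean or spectral norm. The symbols $\sigma_e$ denote independent uniform signs. Propositions 3.1–3.4 are standard, and Appendix A contains short proofs.

### 3.1 Two norms

For a real matrix $M$, let $\gamma_2(M)$ be the least $t$ such that $M(\rho,\rho')=\langle p_\rho,q_{\rho'}\rangle$ for vectors of squared length at most $t$. Equivalently, $M$ is the off-diagonal block of a positive semidefinite matrix with diagonal at most $t$. Every entry of $M$ has magnitude at most $\gamma_2(M)$.

Both $\gamma_2$ and $\nu$ are norms, and both are submultiplicative under pointwise products. Merging arguments or adding unused ones does not increase $\nu$. Real matrices satisfy $\gamma_2\le\nu$.

**Proposition 3.1.** *Let $\omega_a:X_a\to\mathbb R$ and $\omega(x)=\sum_a\omega_a(x_a)$.*

1. *We have $\nu(\mathbf 1[\omega=0])\le1$.*
2. *If the $\omega_a$ are integer-valued and $|\omega|\le W$ for an integer $W\ge1$, then $\nu(\mathbf 1[\omega>0])=O(\log 2W)$.*
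3. *If there are two arguments, each taking at most $N$ values, then $\nu(\mathbf 1[\omega>0])=O(\log2N)$.*

Item 3 is the classical bound for triangular truncation [KP70].

**Proposition 3.2.** *Let $\Gamma_1,\Gamma_2$ be positive diagonal matrices.*

1. *For all $A$ and $M$, we have $\langle A,M\rangle\le\gamma_2(M)\,\|\Gamma_1^{-1/2}A\Gamma_2^{-1/2}\|\sqrt{\operatorname{tr}\Gamma_1\operatorname{tr}\Gamma_2}$.*
2. *Suppose $A$ is nonnegative, each row $\rho$ sums to at most $\alpha\Gamma_1(\rho)$, and each column $\rho'$ sums to at most $\beta\Gamma_2(\rho')$. Then $\|\Gamma_1^{-1/2}A\Gamma_2^{-1/2}\|\le\sqrt{\alpha\beta}$.*

### 3.2 Symmetrization and rounding

For a sample $S$ with points $x_1,\dots,x_m$, define
$$\operatorname{Rad}_S(\mathcal F)=\frac1m\,\mathbb E_\sigma\sup_{f\in\mathcal F}\sum_e\sigma_ef(x_e).$$

**Proposition 3.3.** *Fix a class $\mathcal F$ of functions $X\to[-1,1]$ that is closed under negation. Draw independent samples $S,S'$ of size $m$. Let $\hat f$ minimize error on $S$ over $\mathcal F$ to within $\eta$. Let $\hat h$ minimize error on $S'$ among the functions $\operatorname{sgn}(\hat f-t)$ with $t\in[-1,1]$. With probability at least $0.98$,*
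$$\operatorname{err}_{\mathcal D}(\hat h)\le\inf_{f\in\mathcal F}\operatorname{err}_{\mathcal D}(f)+\eta+O\Big(\operatorname{Rad}_S(\mathcal F)+\sqrt{\log(2|X|)/m}\Big).$$

### 3.3 Random matrices and refutation

Given matrices $A_{ee'}$, arrange the numbers $A_{ee'}(\rho,\rho')$ in a single matrix. Put $\rho$ in the row index and $\rho'$ in the column index, and put each of $e,e'$ in either one. The four resulting matrices are the *flattenings* of the family.

**Proposition 3.4 (Iterated Khintchine inequality; cf. [HP93]).** *Let $A_{ee'}$, for $e,e'\in[m]$, be $p\times p$ matrices with $A_{ee}=0$. If all four flattenings have norm at most $1$, then $\mathbb E\|\sum_{e,e'}\sigma_e\sigma_{e'}A_{ee'}\|=O(\log 2pm)$.*

**Fact 3.5 ([SS05]).** *For any list of at most $m$ positions $x_e$ in a $p\times p'$ matrix, with repetitions allowed,*
$$\mathbb E\sup_{\gamma_2(F)\le L}\sum_e\sigma_eF(x_e)=O\big(L\sqrt{m(p+p')}\big).$$

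This follows from Grothendieck's inequality and a union bound over rank-one sign matrices.

The last fact is used only for Theorem 3. A degree-$2\ell$ pseudo-expectation over $\{\pm1\}^{n}$ is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $2\ell$, taken modulo $Y_v^2=1$. It satisfies $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}p^2\ge0$ whenever $\deg p\le\ell$. These functionals form a semidefinite program of size $n^{O(\ell)}$.

**Fact 3.6 ([HKM23, Theorem 4.1], in the form recorded in [BHLM25]).** *Let $2k\le\ell\le n/8$ and $0<\delta<1/2$. Let $H$ be a $k$-uniform hypergraph on $n$ vertices with at least $m_0=2^{O(k)}(n/\ell)^{k/2-1}n\log n/\delta^4$ edges. With probability $1-1/\operatorname{poly}(n)$ over the signs, every degree-$2\ell$ pseudo-expectation satisfies $|\tilde{\mathbb E}\sum_{e\in H}\sigma_e\prod_{v\in e}Y_v|\le\delta|H|$.*

## 4 From Halfspaces to Functions of Three Arguments

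Encode $x\in C_{n,k}$ by listing its signed nonzero coordinates and padding with zeros. This gives a tuple $(x_1,\dots,x_k)$ over the alphabet $\Sigma=\{0,\pm1,\dots,\pm n\}$, which has size $q=2n+1$. A halfspace becomes $\operatorname{sgn}(\sum_a\omega_a(x_a))$, with $\theta$ added to $\omega_k$. This formula defines it on all of $\Sigma^k$. For a member of $\mathcal H^B_{n,k}$, every value $\omega_a(y)$ has $2B$ digits.

**Lemma 4.1.** *If every value $\omega_a(y)$ has $B$ digits, then $\nu(\operatorname{sgn}(\sum_a\omega_a))=O(B^k\log^{k-1}q)$.*

We prove the lemma in Section 4.1, after deriving the first two theorems.

*Proof of Theorems 1 and 2 from Theorem 4.* For $k=2r+1$, merge the first $r$ arguments into $i$ and the next $r$ into $j$, and let $z$ be the last argument. Then $N=q^r$ and $Z=q$. For $k=2r$, take $N=q^r$ and $Z=1$. In both cases $N\sqrt Z=q^{k/2}$.

Theorem 1 follows from Theorem 4(a) and Lemma 4.1. For integer weights, use Proposition 3.1(2) instead of the lemma. Every sign function has $\nu\le|X|$, so we may cap $R$ at $|X|$ and obtain $\log(NR/\varepsilon)=O(\log(n/\varepsilon))$.

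For Theorem 2 with $\varepsilon\ge n^{-1/2}$, apply Theorem 4(b). Here $NZ^{2/3}=q^{k/2+1/6}$, and $Z\varepsilon^{-3}=O(n^{7/6}\varepsilon^{-8/3})$ is of lower order.

For $\varepsilon<n^{-1/2}$, treat the examples as $(k+1)$-sparse, so that $Z=1$. By Proposition 3.1(3), every halfspace then has $\nu=O(\log n)$. Theorem 4(a) uses $O(n^{(k+1)/2}\varepsilon^{-2}\log^3(n/\varepsilon))$ examples. This is within the claimed bound because $n^{1/3}\le\varepsilon^{-2/3}$. ∎

### 4.1 Weights with few digits: proof of Lemma 4.1

We look for the scale at which the sum first becomes visibly positive. One of the summands must have a digit near that scale.

Write each value as a sum of at most $B$ signed powers of two with distinct exponents. This is possible because merging equal exponents reduces the number of terms. Let $\omega_a^{\ge t}(y)$ be the sum of the terms with exponent at least $t$, and set
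$$T_t(x)=2^{-t}\sum_a\omega_a^{\ge t}(x_a)\in\mathbb Z .$$
Then
$$|T_t-2T_{t+1}|\le k\qquad\text{and}\qquad\Big|\sum_a\omega_a(x_a)-2^tT_t\Big|<k2^t .$$
The first inequality shows that $T_{t+1}\ge k$ implies $T_t\ge k$. The second shows that the sum is positive exactly when $T_t\ge k$ for some $t$. Since $T_t=0$ for large $t$,
$$\mathbf 1\Big[\sum_a\omega_a(x_a)>0\Big]=\sum_t\mathbf 1[T_t\ge k>T_{t+1}]=\sum_{p=k}^{3k-1}\ \sum_{p'=0}^{k-1}\ \sum_t\mathbf 1[T_t=p,\ T_{t+1}=p'].$$
It suffices to bound the norm of the innermost sum for fixed $p,p'$.

Let $c=\lceil\log_2 3k\rceil$. Call $t$ *active* for $(a,y)$ if $\omega_a(y)$ has a digit with exponent in $[t,t+c)$. If $T_t(x)=p$, then $2^c$ does not divide $T_t(x)$. Hence $t$ is active for some $(a,x_a)$.

For each $(a,y)$, partition $\mathbb Z$ into the active singletons and the maximal inactive intervals. There are at most $2cB+1$ parts. Call them $I_{a,1}(y),I_{a,2}(y),\dots$, and pad the list with empty sets. Both $\omega_a^{\ge t}(y)$ and $\omega_a^{\ge t+1}(y)$ are constant as $t$ ranges over one part.

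Split the innermost sum according to the first $a$ for which $t$ is active, and the indices $r_1,\dots,r_k$ of the parts containing $t$. This gives $O(B^k)$ terms. In each term, $I_{a,r_a}(x_a)$ is a singleton $\{t(x_a)\}$, and the term is the product of the following factors.

- Indicators that part $r_a$ is an active singleton, and that part $r_{a'}$ is inactive for each $a'<a$. Each depends on one argument and has $\nu\le1$.
- For each $a'\ne a$, the indicator of $t(x_a)\in I_{a',r_{a'}}(x_{a'})$. This is a difference of two comparisons between two arguments. It has $\nu=O(\log q)$ by Proposition 3.1(3).
- The indicators of $\sum_{a'}\omega_{a'}^{\ge t}(x_{a'})=p2^t$ and $\sum_{a'}\omega_{a'}^{\ge t+1}(x_{a'})=p'2^{t+1}$. Given $r_{a'}$, each truncation depends on $x_{a'}$ alone, and $2^t$ depends on $x_a$ alone. Each indicator has $\nu\le1$ by Proposition 3.1(1).

Wherever one of these quantities is undefined, another factor vanishes, so we may define it arbitrarily. Submultiplicativity bounds each term by $O(\log^{k-1}q)$. Summing the terms and using $\operatorname{sgn}=2\cdot\mathbf 1[\,\cdot>0]-1$ proves the lemma. ∎

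### 4.2 Trading time for examples: proof of Theorem 3

Adding unused coordinates if necessary, assume that $n$ exceeds a large constant. Let $R$ be the bound from Lemma 4.1. Introduce $kq$ Boolean variables $Y_{a,y}$. Let $\mathcal F$ consist of the $[-1,1]$-valued functions of the form
$$f(x)=2^kR\cdot\tilde{\mathbb E}\prod_aY_{a,x_a},$$
where $\tilde{\mathbb E}$ has degree $2\ell$. Negating the variables $Y_{1,y}$ shows that $\mathcal F$ is closed under negation.

The class contains $\mathcal H^B_{n,k}$. Indeed, the real part of a product in Definition 1.4 is a sum of at most $2^k$ products of $[-1,1]$-valued functions. Each of these is the expectation of $\prod_aY_{a,x_a}$ under a product distribution. So is the zero function, and we may take mixtures.

Let $C$ be a large constant. Take $m_0$ from Fact 3.6 with $kq$ vertices and $\delta=\varepsilon/(C2^kR)$. Split a sample of size $m$ into layers, where layer $t$ holds the $t$-th occurrence of each point. Each layer is a hypergraph without repeated edges.

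On a layer $H$ with $|H|\ge m_0$, the supremum of $\sum_{e\in H}\sigma_ef(x_e)$ is at most $\varepsilon|H|/C$ with probability at least $1/2$. By McDiarmid's inequality, its mean is at most $\varepsilon|H|/C+O(\sqrt{|H|})$. The other layers together contain fewer than $m_0$ distinct points. By Cauchy–Schwarz, they contribute at most $\sqrt{mm_0}$. Thus
$$\operatorname{Rad}_S(\mathcal F)\le\varepsilon/C+O(m_0^{-1/2})+\sqrt{m_0/m}.$$
Take $m=\lceil C^2m_0/\varepsilon^2\rceil$ and apply Proposition 3.3. ∎

## 5 Learning Functions of Three Arguments

We now prove Theorem 4. Both parts use the same relaxation.

**Definition 5.1 (Pivot system).** A *pivot system* $P$ consists of a finite set $U$ and nonnegative matrices $P_z\in\mathbb R^{U\times U}$ for $z\in[Z]$. The entries of each $P_z$ sum to at most $1$. The system has *load* at most $\Lambda$ if every row sum and column sum is at most $\Lambda/|U|$. The *trivial* system has $|U|=1$ and $P_z=1$, and its load is $1$.

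**Definition 5.2 (Kernel relaxation).** Given a matrix $M$ with rows and columns indexed by $[N]\times[N]\times U$, define
$$G_z\big((i,j),(i',j')\big)=\sum_{u,v\in U}P_z(u,v)\,M\big((i,j',u),(j,i',v)\big).$$
The class $\mathcal K(P,R)$ consists of the functions $g:X\to[-1,1]$ for which some $M$ with $\gamma_2(M)\le R^2$ satisfies
$$\langle\phi,g_z\rangle^2\le\|\phi\|^2+\phi^\top G_z\phi\qquad\text{for all }z\in[Z]\text{ and }\phi\in\mathbb R^{[N]\times[N]}.\tag{2}$$

The term $\|\phi\|^2$ is there only to make the semidefinite program strictly feasible.

Call $(i,z)$ the *left pair* of a point $(i,j,z)$, and call $(j,z)$ its *right pair*. Left and right pairs are always counted separately.

> **Algorithm 1 (Learning on $[N]\times[N]\times[Z]$).**
>
> **Input:** A mode (a) or (b); parameters $\tau,L,R\ge1$; independent samples $S_1,\dots,S_4$, each of size $m=dZ$ for an integer $d$.
>
> **Output:** A function $\hat h:X\to\{\pm1\}$.
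>
> **Operation:**
>
> 1. Call a pair *heavy* if it occurs at least $\tau$ times in $S_1$. Let $X_1$ be the points with a heavy left pair, and $X_2$ the other points with a heavy right pair. Let $X_0$ be the remaining points.
> 2. In mode (a), let $P$ be trivial. In mode (b), the *pivots at $z$* are the first $d$ points of $S_2$ that lie in $X_0$ and have center $z$, or all of them if there are fewer. Set $U=[N]$, and let $P_z(u,v)$ be the number of pivots equal to $(u,v,z)$, divided by $d$.
> 3. Let $\mathcal F$ consist of the functions $f:X\to[-1,1]$ that agree on $X_0$ with a member of $\mathcal K(P,R)$, on $X_1$ with a matrix $F_1((i,z),j)$, and on $X_2$ with a matrix $F_2((j,z),i)$. The rows of $F_1,F_2$ are indexed by heavy pairs, and both matrices must have $\gamma_2\le L$.
> 4. Find $\hat f\in\mathcal F$ that minimizes error on $S_3$ to within $\varepsilon/10$.
> 5. Among the functions $\operatorname{sgn}(\hat f-t)$ with $t\in[-1,1]$, output one with least error on $S_4$.

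The analysis rests on two lemmas, proved in Sections 5.1 and 5.2. The first says that the relaxation cannot fit random signs. The second says that it nearly contains the target class.

**Lemma 5.3 (Refutation).** *Let $P$ have load at most $\Lambda>0$, let $R\ge1$, and let $m=dZ$. Consider any list of at most $m$ points $x_e$ in which every left pair and every right pair occurs at most $\tau$ times. Put $\xi=N\sqrt{\Lambda Z}/m$ and $\lambda=\log(2mN|U|)$. Then*
$$\frac1m\,\mathbb E\sup_{g\in\mathcal K(P,R)}\sum_e\sigma_eg(x_e)=O\Big(R\sqrt{Z/m+\lambda(\xi+\tau\xi^2)}\Big).$$

Let $L_N=\Theta(\log N)$ be an integer that bounds $\gamma_2$ of every comparison matrix $\operatorname{sgn}(\omega_1(\rho)+\omega_2(\rho'))$ with at most $N^3$ rows and columns. It exists by Proposition 3.1(3).

**Lemma 5.4 (Approximation).**

*(a) If $h:X\to\{\pm1\}$ has $\nu(h)\le R$ and $P$ is trivial, then $h\in\mathcal K(P,R)$.*

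*(b) Fix $S_1$ and $h=\operatorname{sgn}(a_i+b_j+c_z)$, and build $P$ as in mode (b). Let $1\le s\le d$ be an integer and let $R^2\ge(1+L_N^2)d/s$. With probability at least $0.99$ over $S_2$, some $g\in\mathcal K(P,R)$ satisfies*
$$\Pr_{x\sim\mathcal D}[x\in X_0\text{ and }g(x)\ne h(x)]\le200s/d .$$

*Proof of Theorem 4 from Lemmas 5.3 and 5.4.* Let $C$ be a large constant, and let $C'$ be large in terms of $C$. Choose the parameters as follows, rounding $m$ up to a multiple of $Z$.

- In mode (a), take $L=R$, $\tau=\lceil CR^2\varepsilon^{-2}\log(NR/\varepsilon)\rceil$ and $m=\tau N\sqrt Z$.
- In mode (b), take $L=L_N$, $R^2=\lceil4000(1+L^2)/\varepsilon\rceil$, $\tau=\lceil CL^2/\varepsilon^2\rceil$ and
$$m=C'\big(NZ^{2/3}\varepsilon^{-8/3}+Z\varepsilon^{-3}\big)\log^3(N/\varepsilon).$$

**Running time.** Condition (2) is equivalent to
$$\begin{pmatrix}1&g_z^\top\\ g_z&I+\tfrac12(G_z+G_z^\top)\end{pmatrix}\succeq0 .$$
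The $\gamma_2$ bounds are also semidefinite constraints, so Step 4 is a semidefinite program of polynomial size. Its feasible region is polynomially bounded. The region contains a ball of inverse polynomial radius around the point where $g,M,F_1,F_2$ vanish and the diagonal blocks in the $\gamma_2$ constraints equal $I/2$. The ellipsoid method therefore finds a feasible near-optimum in polynomial time. Step 5 has at most $|X|+1$ candidates.

**Pairs that are not heavy stay rare.** Fix a pair, and let $\mu$ be its expected count in a sample of size $m$. By Chernoff bounds, if $\mu\ge2\tau$, then it fails to be heavy with probability at most $e^{-\tau/4}$. If $\mu<2\tau$, then it occurs more than $4\tau$ times in a given sample with probability at most $e^{-2\tau/3}$.

There are $2NZ$ pairs, and $\tau=\Omega(C\log N)$. So with probability at least $0.99$, every pair that is not heavy occurs at most $4\tau$ times in each of $S_2$ and $S_3$. On this event, the pivot system in mode (b) has load at most $\Lambda=4\tau N/d$.

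**The Rademacher complexity is small.** There are at most $m/\tau$ heavy pairs of each kind. Apply Fact 3.5 to the points of $S_3$ in $X_1$ and in $X_2$. Apply Lemma 5.3, with $4\tau$ in place of $\tau$, to those in $X_0$. On the event above,
$$\operatorname{Rad}_{S_3}(\mathcal F)=O\Big(L\sqrt{1/\tau+N/m}+R\sqrt{Z/m+\lambda(\xi+\tau\xi^2)}\Big).\tag{3}$$

In mode (a), each of $\xi$, $N/m$ and $Z/m$ is at most $1/\tau$. Thus (3) is $O(R\sqrt{\lambda/\tau})$, where $\lambda=O(\log(CNR/\varepsilon))$.

In mode (b), write $J=\log(N/\varepsilon)$. Then $R^2=O(J^2/\varepsilon)$ and $\lambda=O(J+\log C')$. Also
$$\xi^2=\frac{4\tau N^3Z^2}{m^3}=O\Big(\frac{C\varepsilon^6}{C'^3J^7}\Big).$$
Hence $\tau\xi\le1$ and $R^2\lambda\xi=O(\varepsilon^2/C)$ when $C'$ is large enough. The quantities $L^2/\tau$, $L^2N/m$ and $R^2Z/m$ are also $O(\varepsilon^2/C)$.

In both modes, our choice of constants makes (3) an arbitrarily small constant multiple of $\varepsilon$. The same holds for $\sqrt{\log(2|X|)/m}$.

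**The relaxation contains a good function.** Let $h$ be an optimal member of the target class. Viewed as a matrix indexed by $((i,z),j)$ or by $((j,z),i)$, it has $\gamma_2\le L$. In mode (a) this follows from $\nu(h)\le R$. In mode (b) both matrices are comparison matrices.

In mode (a), Lemma 5.4(a) now gives $h\in\mathcal F$. In mode (b), take $s=\lfloor\varepsilon d/2000\rfloor$. Since $\varepsilon d\ge2000$, we have $d/s\le4000/\varepsilon$, so Lemma 5.4(b) applies. The function equal to $g$ on $X_0$ and to $h$ elsewhere belongs to $\mathcal F$. Its error is at most $\operatorname{err}_{\mathcal D}(h)+\varepsilon/10$.

Finally, $\mathcal F$ depends only on $S_1$ and $S_2$, so Proposition 3.3 applies to $S_3$ and $S_4$. All the required events hold together with probability at least $0.96$. When they do, $\operatorname{err}_{\mathcal D}(\hat h)\le\operatorname{err}_{\mathcal D}(h)+\varepsilon$. ∎

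### 5.1 Refuting random labels: proof of Lemma 5.3

Write $x_e=(i_e,j_e,z_e)$ and $\pi=\Lambda/|U|$. Split the examples with each center into groups of size $d$, allowing one smaller group per center. There are at most $2Z$ groups. Write $e\sim e'$ when $e\ne e'$ lie in the same group. There are at most $md$ such ordered pairs.

**Reduction to a matrix.** For $e\sim e'$, define a matrix $A_{ee'}$ with the same index sets as $M$ by
$$A_{ee'}\big((i_e,j_{e'},u),(j_e,i_{e'},v)\big)=P_{z_e}(u,v)\qquad(u,v\in U).$$
Its other entries are zero. For all remaining pairs $e,e'$, set $A_{ee'}=0$. Let $A=\sum_{e,e'}\sigma_e\sigma_{e'}A_{ee'}$.

For a group $Q$ with center $z(Q)$, let $\phi_Q=\sum_{e\in Q}\sigma_e\mathbf e_{(i_e,j_e)}$, where $\mathbf e_{(i,j)}$ is a standard basis vector. Take $g\in\mathcal K(P,R)$ with witness $M$. By Cauchy–Schwarz and (2),
$$\Big(\sum_e\sigma_eg(x_e)\Big)^2\le2Z\sum_Q\big(\|\phi_Q\|^2+\phi_Q^\top G_{z(Q)}\phi_Q\big)\le2Z\Big(\sum_Q\|\phi_Q\|^2+R^2m+\langle A,M\rangle\Big).\tag{4}$$
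In the last step, the terms with $e\ne e'$ sum to $\langle A,M\rangle$. Each term with $e=e'$ is at most $R^2$, because the entries of $M$ are bounded by $R^2$ and those of $P_z$ sum to at most $1$. Note also that $\mathbb E\sum_Q\|\phi_Q\|^2\le m$.

**Reweighting.** Let $r(\rho)$ and $r'(\rho')$ be the row and column sums of the unsigned matrix $\sum_{e,e'}A_{ee'}$. Its entries sum to at most $md$. Set
$$\kappa=\tau+\sqrt{\frac{md}{N^2\Lambda}},\qquad\Gamma_1(\rho)=\frac{r(\rho)}\kappa+\pi\kappa,\qquad\Gamma_2(\rho')=\frac{r'(\rho')}\kappa+\pi\kappa .$$
These diagonal matrices do not depend on the signs. Each has trace at most
$$\frac{md}\kappa+N^2\Lambda\kappa\le2N\sqrt{\Lambda md}+N^2\Lambda\tau=:V.$$
Put $\tilde A=\Gamma_1^{-1/2}A\Gamma_2^{-1/2}$. Proposition 3.2(1) gives
$$\langle A,M\rangle\le R^2V\|\tilde A\|\tag{5}$$
for every feasible $M$ at once.

**Bounding the flattenings.** We claim that every flattening of the family $\Gamma_1^{-1/2}A_{ee'}\Gamma_2^{-1/2}$ has norm at most $1$. By Proposition 3.2(2), it suffices to bound the row and column sums of the flattenings of $A_{ee'}$. Write $\rho=(i,j',u)$ and $\rho'=(j,i',v)$.

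1. *Both $e,e'$ are in the column index.* Row $\rho$ sums to $r(\rho)\le\kappa\Gamma_1(\rho)$. Column $(\rho',e,e')$ sums to at most $\pi\le\Gamma_2(\rho')/\kappa$.
2. *Both are in the row index.* This is the previous case with rows and columns exchanged.
3. *The row is $(\rho,e)$ and the column is $(\rho',e')$.* In a fixed row, a contributing $e'$ must have right pair $(j',z_e)$. There are at most $\tau$ such examples, and each contributes at most $\pi$. So the row sums to at most $\tau\pi\le\Gamma_1(\rho)$. In a fixed column, a contributing $e$ must have right pair $(j,z_{e'})$. So the column sums to at most $\tau\pi\le\Gamma_2(\rho')$.
4. *The row is $(\rho,e')$ and the column is $(\rho',e)$.* The same argument applies, using the left pairs $(i,z_{e'})$ and $(i',z_e)$.

This proves the claim. Proposition 3.4 now gives $\mathbb E\|\tilde A\|=O(\lambda)$. Combining this with (4) and (5), and using $d=m/Z$, we obtain
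$$\frac1{m^2}\,\mathbb E\sup_g\Big(\sum_e\sigma_eg(x_e)\Big)^2=O\Big(\frac{R^2Z(m+\lambda V)}{m^2}\Big)=O\Big(R^2\big(Z/m+\lambda(\xi+\tau\xi^2)\big)\Big).$$
The lemma follows by Jensen's inequality. ∎

### 5.2 Approximating the target: proof of Lemma 5.4

**Part (a).** Write $h(i,j,z)=\sum_t\lambda_t\alpha_t(i)\beta_t(j)\gamma_t(z)$ with $\sum_t\lambda_t\le R$. Define
$$M\big((i,j'),(j,i')\big)=R\sum_t\lambda_t\operatorname{Re}\Big[\alpha_t(i)\overline{\beta_t(j')}\cdot\beta_t(j)\overline{\alpha_t(i')}\Big].$$
Each real part is an inner product of two vectors in the unit disc of $\mathbb R^2$. One depends on the row and the other on the column, so $\gamma_2(M)\le R^2$. For real $\phi$, Cauchy–Schwarz gives
$$\langle\phi,h_z\rangle^2\le R\sum_t\lambda_t\Big|\sum_{i,j}\phi(i,j)\alpha_t(i)\beta_t(j)\Big|^2=\phi^\top G_z\phi .$$
Thus (2) holds.

**Part (b): the kernel.** With $\chi_{uv}$ as in Section 2.2, define
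$$M\big((i,j',u),(j,i',v)\big)=\frac ds\big(1+\chi_{uv}(i,j)\chi_{uv}(i',j')\big).$$
By (1), we have $\gamma_2(M)\le(1+L_N^2)d/s\le R^2$. Let $\Pi_z$ be the multiset of pivots at $z$, and write $\chi_p=\chi_{uv}$ for $p=(u,v,z)$. Then
$$G_z=\frac1s\sum_{p\in\Pi_z}\big(\mathbf 1\mathbf 1^\top+\chi_p\chi_p^\top\big).$$

**Part (b): the function.** The *score* of a point $(i,j,z)$ is $a_i+b_j$. A point is *negative* if $h$ equals $-1$ there. Define $g_z$ in three cases.

- If $|\Pi_z|<s$, set $g_z=0$.
- If $|\Pi_z|\ge s$ but fewer than $s$ pivots are negative, set $g_z=\mathbf 1$.
- Otherwise, let $\Pi'_z$ consist of $s$ negative pivots with the largest scores, and set $g_z=\frac1s\sum_{p\in\Pi'_z}\chi_p$.

In each case $g_zg_z^\top\preceq G_z$. This is immediate in the first two cases and follows from Cauchy–Schwarz in the third. Hence $g\in\mathcal K(P,R)$.

**Part (b): the error.** Let $x$ have center $z$, and suppose $|\Pi_z|\ge s$. If $h(x)=1$, then its score exceeds that of every negative pivot, so $g(x)=1$. If at least $s$ negative pivots have score at least that of $x$, then $g(x)=h(x)=-1$. So $g(x)\ne h(x)$ implies the event

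$(\ast)$ $x$ is negative, and fewer than $s$ negative pivots at $z$ have score at least that of $x$.

Draw $x\sim\mathcal D$ independently of $S_2$. Condition on $x$ lying in $X_0$ with center $z$, and on which positions of $S_2$ have the same property. Then $x$ and the pivots at $z$ are independent and identically distributed.

At most $s$ of these $|\Pi_z|+1$ points satisfy $(\ast)$ relative to the others. Indeed, such a point must be among the first $s$ when the negative points are listed by decreasing score, however ties are broken. By exchangeability, the conditional probability that $g(x)\ne h(x)$ is at most $s/(|\Pi_z|+1)$. This bound holds trivially when $|\Pi_z|<s$.

Let $\mu_z$ be the probability that $x$ lies in $X_0$ and has center $z$. Then $|\Pi_z|=\min(n_z,d)$, where $n_z\sim\operatorname{Bin}(m,\mu_z)$. For $\mu_z>0$, we have $\mathbb E[1/(n_z+1)]\le1/(m\mu_z)$. Therefore
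$$\mathbb E_{S_2}\Pr_x[x\in X_0,\ g(x)\ne h(x)]\le\sum_{z:\,\mu_z>0}\mu_z\,s\Big(\frac1d+\frac1{m\mu_z}\Big)\le\frac sd+\frac{sZ}m=\frac{2s}d .$$
Markov's inequality completes the proof. ∎

## A Proofs of the Preliminary Propositions

### A.1 Proof of Proposition 3.1

For item 1, each function $\exp(\sqrt{-1}\,t\omega)$ is a product of unimodular factors. Its average over $t\in[-T,T]$ tends to $\mathbf 1[\omega=0]$ as $T\to\infty$. The claim follows because the unit ball of $\nu$ is closed and convex.

For item 2, expand the indicator of $\{1,\dots,W\}$ in the characters of $\mathbb Z_{2W+1}$. The constant coefficient is at most $1$. Summing a geometric series bounds the coefficient at frequency $t$ by $1/(2|t|)$ for $1\le|t|\le W$. Each character evaluated at $\omega$ is a product of unimodular factors, so $\nu=O(\log2W)$.

For item 3, replace the values of $\omega_1$ and $-\omega_2$ by their ranks in the union of the two ranges. This preserves every comparison, so item 2 applies with $W=2N$. ∎

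### A.2 Proof of Proposition 3.2

Write $M=YY'^\top$, where all rows of $Y$ and $Y'$ have squared length at most $\gamma_2(M)$. Then
$$\langle A,M\rangle\le\|\Gamma_1^{-1/2}A\Gamma_2^{-1/2}\|\,\|\Gamma_1^{1/2}Y\|_F\,\|\Gamma_2^{1/2}Y'\|_F,$$
which gives item 1. For item 2, Cauchy–Schwarz gives
$$|y^\top Ay'|^2\le\Big(\sum_{\rho,\rho'}A(\rho,\rho')y_\rho^2\Big)\Big(\sum_{\rho,\rho'}A(\rho,\rho')y_{\rho'}'^2\Big)\le\alpha\beta\,(y^\top\Gamma_1y)(y'^\top\Gamma_2y').\qquad∎$$

### A.3 Proof of Proposition 3.3

Symmetrization and McDiarmid's inequality [BM02] show that, with probability at least $0.99$,
$$\sup_{f\in\mathcal F}|\operatorname{err}_{\mathcal D}(f)-\operatorname{err}_S(f)|\le2\operatorname{Rad}_S(\mathcal F)+O(m^{-1/2}).$$
The excess error of $\hat f$ is at most $\eta$ plus twice this quantity.

For uniform $t\in[-1,1]$, we have $\mathbb E_t\operatorname{sgn}(\hat f(x)-t)=\hat f(x)$. So some threshold has error at most $\operatorname{err}_{\mathcal D}(\hat f)$. There are at most $|X|+1$ candidate functions, and they are independent of $S'$. By Hoeffding's inequality, with probability at least $0.99$, the sample $S'$ estimates all their errors to within $O(\sqrt{\log(2|X|)/m})$. ∎

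### A.4 Proof of Proposition 3.4

For a uniformly random $I\subseteq[m]$, the sum equals $4\,\mathbb E_I\sum_{e\in I,e'\notin I}\sigma_e\sigma_{e'}A_{ee'}$. For fixed $I$, replace the signs outside $I$ by independent copies $\sigma'_{e'}$. The omitted terms of the full sum $\sum\sigma_e\sigma'_{e'}A_{ee'}$ have mean zero given the signs in the retained terms. Jensen's inequality therefore gives
$$\mathbb E\Big\|\sum\sigma_e\sigma_{e'}A_{ee'}\Big\|\le4\,\mathbb E\Big\|\sum\sigma_e\sigma'_{e'}A_{ee'}\Big\| .$$

For $p_1\times p_2$ matrices $D_e$, the matrix Khintchine inequality [Tro15, Theorem 4.1.1] states that
$$\mathbb E\Big\|\sum_e\sigma_eD_e\Big\|\le\sqrt{2\ln(p_1+p_2)}\,\max\Big\{\Big\|\sum_eD_eD_e^\top\Big\|,\Big\|\sum_eD_e^\top D_e\Big\|\Big\}^{1/2}.$$
The two square roots on the right are the norms of the horizontal and vertical concatenations of the $D_e$.

Apply this first to $\sigma'$, and bound the maximum by a sum. Each concatenation is a Rademacher series in $\sigma$ with dimensions at most $pm$, so we may apply the inequality again. The four matrices that result are the flattenings, and the total factor is $O(\log2pm)$. ∎
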